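\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Raa}{\ensuremath{R_{\text{AA}}}}
\newcommand{\qhat}{\ensuremath{\widehat{q}}}
\newcommand{\as}{\alpha_{\text{s}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{result}{Result}

\begin{document}
\title{Constraining QGP jet transport with inclusive hadron and jet suppression for an arbitrary form of \qhat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian calibrations of the jet transport coefficient \qhat{} test one family of models at a time, and several find tension between hadron and jet data. We derive results that hold for every form of \qhat{} at once, to all orders in opacity, in the soft-gluon BDMPS-Z theory with independent emissions. For any isotropic collision kernel and any medium evolution, the hadron \Raa{} is the Laplace transform of a probability distribution in the parameters that multiply the collision rate. The same holds for jets in a class of out-of-cone loss models. It follows that \Raa{} is decreasing and log-convex, and that first-order and harmonic calibrations cannot overestimate the normalization of \qhat. We also obtain emulation errors that are bounded independently of the number of parameters, and limits on $\qhat(T)$ that need no ansatz.

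For kernels of Gyulassy--Wang or hard thermal loop type, and a given jet response, we then find a necessary and sufficient condition for hadron and jet data to be described by any medium. It takes closed form for one hadron and one jet measurement. We also determine the exact range of $\langle\int t\,\qhat\,\dd t\rangle$ that such data allow. The work is analytic, and no new fit is reported.
\end{abstract}

\section{Introduction}

Hadron and jet suppression at RHIC and the LHC are caused by the same plasma, so a single \qhat{} should account for both. When a calibration fails to do so, is the chosen form of \qhat{} at fault, or would every form fail? When it succeeds, which conclusions would survive a different choice?

A posterior distribution cannot settle these questions, because it gives no weight to functions outside the prior family. The joint hadron and jet calibration of Ref.~\cite{source} used six parameters and found broad agreement, with tension between the two observables. The completed analysis \cite{js25} used 729 data points and 230 design points, and the tension remained. Later studies vary the data selection \cite{kim} and the bulk medium \cite{du}. Other models describe hadrons and jets together \cite{hybrid,lido,lbt}, and a random-field prior for $\qhat(T)$ has been applied to hadron observables \cite{xie}. These conclusions are numerical, and each is tied to the functions that were sampled.

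Progress on the underlying theory has been largely separate. The BDMPS-Z spectrum \cite{bdmpsz} can be evaluated numerically to all orders in opacity \cite{chg,aad} and has been fitted to hadron data in that form \cite{feal}. Analytic expansions cover its different regimes \cite{itt}. Arnold solved the harmonic approximation for any density profile \cite{arnold}, and Rodr\'iguez Calvo recently reduced the Gyulassy--Wang kernel to an average of harmonic problems \cite{calvo}.

In this paper we address both questions analytically, for all functions \qhat{} simultaneously. Table~\ref{tab} lists the results, which to our knowledge are new. The gain over Refs.~\cite{source,js25} is in generality and in the treatment of multiple scattering. Our description of the shower is simpler than theirs, and our statements do not apply directly to the MATTER+LBT code.

\begin{table}[t]
\centering
\begin{tabular}{@{}llll@{}}
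\toprule
Result & Collision kernel & Medium evolution & Conclusion\\ \midrule
1, 2 & any isotropic & any, given & convexity, bias, emulation error\\
3 & any isotropic & any, given & limits on $\qhat(T)$\\
4 & Gaussian mixture & unknown & exact consistency condition\\ \bottomrule
\end{tabular}
\caption{Scope of the results. All hold to all orders in opacity.}
\label{tab}
\end{table}

\section{Inclusive charged hadron \Raa{} for an arbitrary medium}

Along the path of a parton, let $\gamma_t(\dd^2q)\ge0$ be the gluon collision rate, isotropic in the transverse plane. Allowing also a diffusive part $\qhat_0\ge0$, define
\begin{equation}
v(x,t)=\tfrac14\qhat_0(t)x^2+\int\gamma_t(\dd^2q)\,(1-\cos q\cdot x),\qquad
\qhat(t)=\qhat_0(t)+\int q^2\gamma_t(\dd^2q).
\end{equation}
We assume only that $\qhat(t)$ is bounded and vanishes beyond some time $L$. Isotropy gives $0\le v\le\qhat x^2/4$. The dependence on temperature, momentum transfer and start time is arbitrary. Any dependence on parton energy is evaluated at the nominal energy of the bin.

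At fixed coupling, a charge with Casimir $C$ radiates soft gluons with the spectrum \cite{bdmpsz,itt}
\begin{equation}\label{spec}
\omega\frac{\dd I}{\dd\omega}=\frac{2\as C}{\omega^2}\,\mathrm{Re}\int_{0<t_1<t_2}\!\!\dd t_1\dd t_2\;
\partial_x\!\cdot\partial_y\,[K-K_0](x,t_2;y,t_1)\Big|_{x=y=0}.
\end{equation}
Here $K$ is the propagator of $\partial_tK=(\nabla^2/2s-v)K$, and $K_0$ is its vacuum value. The physical point $s=-i\omega$ is approached from $\mathrm{Re}\,s>0$.

For independent emissions, the energy loss obeys $\E\,e^{-\nu\Delta E}=e^{-\Phi}$ \cite{bdms}, with $\Phi$ given below. We take the vacuum parton spectrum to be a positive superposition of exponentials $e^{-\nu E}$, as every falling power law is. Energy loss multiplies each exponential by $e^{-\Phi}$, so
\begin{equation}\label{raa}
\Raa=\langle e^{-\Phi}\rangle,\qquad
\Phi=\int_0^\infty\dd\omega\,\frac{\dd I}{\dd\omega}\,(1-e^{-\nu\omega}).
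\end{equation}
The average runs over path, flavor, fragmentation fraction and slope $\nu$. Its weights are positive and do not depend on $v$. Initial-state nuclear effects are taken to be divided out.

Because of interference, the integrand of Eq.~\eqref{spec} oscillates, and it is not evident even that more scattering gives more suppression. The oscillations can be removed from $\Phi$ exactly.

\begin{result}
Let $\tau=t_2-t_1$, and let $b_t$ be a standard four-dimensional Brownian bridge that vanishes at $t_1$ and $t_2$. For every medium defined above,
\begin{equation}\label{main}
\Phi=\frac{2\as C}{\pi}\int_0^\infty\!\dd s\,\frac{1-\cos\nu s}{s}
\int_{0<t_1<t_2}\!\frac{\dd t_1\dd t_2}{\tau^2}\;\E_b\big[1-e^{-A}\big],
\end{equation}
where $A=\int_{t_1}^{t_2}v(|b_t|/\sqrt s,\,t)\,\dd t\ge0$.
\end{result}

For the proof, define
\begin{equation}
W=\frac{\pi\tau^2}{s^2}\,\partial_x\!\cdot\partial_yK\big|_{x=y=0},\qquad
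F(s)=\int_{0<t_1<t_2}\frac{\dd t_1\dd t_2}{\tau^2}\,(1-W).
\end{equation}
In vacuum $W=1$, so Eq.~\eqref{spec} reads $\omega\,\dd I/\dd\omega=(2\as C/\pi)\,\mathrm{Re}\,F(-i\omega)$. We proceed in three steps.

\emph{Analyticity.} Let $P(t)$ be the transverse momentum received from the medium. It has independent increments of zero mean, with $\E|\dd P|^2=\qhat\,\dd t$ and $\E\,e^{i\int x\cdot\dd P}=e^{-\int v\,\dd t}$. Hence $K$ is an average of free propagators interrupted by kicks,
\[
K=\E\int\frac{\dd^2k}{(2\pi)^2}\exp\Big[ik(t_2)\cdot x-ik(t_1)\cdot y-\frac1{2s}\int_{t_1}^{t_2}k(t)^2\dd t\Big].
\]
Here $k(t)=k+P(t)-\bar P$, and $\bar P$ is the time average of $P$ over $[t_1,t_2]$. Put $S=\int_{t_1}^{t_2}(P-\bar P)^2\dd t$ and $d_j=P(t_j)-\bar P$. Then $\int k(t)^2\dd t=\tau k^2+S$, and the Gaussian integral gives
\begin{equation}\label{kick}
W=\E\Big[e^{-S/2s}\Big(1+\frac{\tau\,d_1\cdot d_2}{2s}\Big)\Big].
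\end{equation}
In terms of increments on $[t_1,t_2]$,
\[
d_1=-\!\int\frac{t_2-t}{\tau}\,\dd P,\qquad d_2=\int\frac{t-t_1}{\tau}\,\dd P,\qquad
\E S=\int\frac{(t-t_1)(t_2-t)}{\tau}\,\qhat\,\dd t.
\]
Using the Cauchy--Schwarz inequality, both $\E S$ and $\tau\E|d_1\cdot d_2|$ are at most $\qhat_{\max}\min(\tau,L)^2$. Both vanish for $t_1>L$, so both are integrable against $\dd t_1\dd t_2/\tau^2$.

For $\mathrm{Re}\,s\ge0$, each history $P$ contributes at most $(S+\tau|d_1\cdot d_2|)/2$ in modulus to $s(1-W)$. By dominated convergence, $F$ is analytic for $\mathrm{Re}\,s>0$, is continuous up to the imaginary axis away from the origin, and obeys $|F|\le\text{const}/|s|$. Moreover, $sF(s)\to0$ as $s\to0$ along any ray with $|\arg s|<\pi/2$. Indeed, $e^{-S/2s}\to0$ if $S>0$, while $S=0$ implies $d_1=d_2=0$ almost surely.

\emph{Rotation.} Integrate $(1-e^{i\nu s})F(s)/s$ around a quarter annulus in the first quadrant, where $|1-e^{i\nu s}|\le\min(2,\nu|s|)$. The outer arc vanishes at large radius by the bound on $F$. The inner arc is bounded by $\nu\int|sF|\,\dd(\arg s)$, which tends to zero by dominated convergence. Taking real parts, and using $F(i\omega)=\overline{F(-i\omega)}$, we obtain
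\begin{equation}\label{rot}
\int_{0^+}^\infty\dd\omega\,\frac{1-e^{-\nu\omega}}{\omega}\,\mathrm{Re}\,F(-i\omega)
=\int_0^\infty\dd s\,\frac{1-\cos\nu s}{s}\,F(s).
\end{equation}

\emph{Positivity.} Now let $s$ be real and positive. In two dimensions, $\nabla^2[x_jf(|x|)]=x_j(f''+3f'/|x|)$, and the last factor is the radial Laplacian in four dimensions. Let $K_4(|x|,t)$ be the four-dimensional propagator from the origin in the same radial potential. Then
\[
\partial_{y_j}K\big|_{y=0}=2\pi x_jK_4,
\]
since the two sides solve the same equation and reduce to the same free solution as $t\to t_1$. It follows that $\partial_x\cdot\partial_yK|_0=4\pi K_4(0,t_2)$. The Feynman--Kac formula gives $K_4(0,t_2)=(s/2\pi\tau)^2\,\E_b\,e^{-A}$, so $W=\E_b\,e^{-A}$. Inserting this in Eq.~\eqref{rot} proves Result~1.

The bridge measure in the last step is familiar from the theory of Bessel processes \cite{py}. It is useful here because the weight $1-\cos\nu s$ is also non-negative, so that positivity carries over to the observable.

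To apply this to calibration, write $v=\sum_a\theta_av_a$ with $\theta_a\ge0$. The $v_a$ can describe, for example, any number of bins in temperature and momentum transfer.

\begin{result}
There are random variables $X_a\ge0$, with a joint distribution independent of $\theta$, such that
\begin{equation}\label{laplace}
\Raa(\theta)=\E\,e^{-\theta\cdot X}.
\end{equation}
In addition:
\begin{enumerate}
\item[(a)] \Raa{} is non-increasing in $v$, and $\ln\Raa$ is convex in $\theta$.
\item[(b)] The harmonic approximation $v\to\qhat x^2/4$ gives an upper bound on $\Phi$. If $\qhat_0=0$ and the opacity $\chi=\int\dd t\int\gamma_t$ is finite, the opacity series for $\Phi$ gives an upper bound when truncated at odd order and a lower bound at even order, however large $\chi$ is.
\item[(c)] If $|\theta_a-\theta_a^0|\le\eta\,\theta^0_a$ for all $a$, with $\eta\le1$, the Taylor polynomial of degree $n$ about $\theta^0$ reproduces $\Raa(\theta)$ to within $\eta^{n+1}[1-\Raa(\theta^0)]$.
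\end{enumerate}
\end{result}

To see this, write Eq.~\eqref{main} as $\Phi=\int\dd\mathcal M\,(1-e^{-\sum_a\theta_aA_a})$, where $\mathcal M$ is a positive measure on $(s,t_1,t_2,b)$ that does not involve the medium. We have $\E|b_t|^2=4(t-t_1)(t_2-t)/\tau$, and the integral of this quantity against $\dd t_1\dd t_2/\tau^2$ over $0<t_1<t<t_2$ is $2t$. With $v\le\qhat x^2/4$, this gives
\begin{equation}\label{mean}
\int A\,\dd\mathcal M\le\as C\,\nu\,\bar\omega,\qquad
\bar\omega\equiv\frac12\int_0^L t\,\qhat(t)\,\dd t .
\end{equation}
As a check on the normalization, $\as C\bar\omega$ equals the BDMPS mean loss $\as C\qhat L^2/4$ for a uniform medium.

Take a Poisson process of intensity $\mathcal M$, and let $X_a$ be the sum of $A_a$ over its points. This sum is almost surely finite by Eq.~\eqref{mean}. Campbell's formula \cite{kingman} states that $\E\,e^{-\sum f}=\exp[-\int(1-e^{-f})\,\dd\mathcal M]$ for $f\ge0$. Thus $e^{-\Phi}=\E\,e^{-\theta\cdot X}$, and including the average in Eq.~\eqref{raa} proves Eq.~\eqref{laplace}.

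Monotonicity and the harmonic bound can be read from Eq.~\eqref{main}. Log-convexity follows from Eq.~\eqref{laplace} by H\"older's inequality.

For the opacity series, the term of order $n$ is a finite linear combination of the averages~\eqref{kick} at fixed numbers of kicks. These obey the same bounds up to constants, so the rotation applies term by term. The term of order $n$ is therefore $(-1)^{n+1}\int A^n\dd\mathcal M/n!$, which is finite because $A\le2\chi$. For $A\ge0$, the Taylor polynomials of $1-e^{-A}$ lie above it at odd degree and below it at even degree. This proves (b).

For (c), put $Y=\theta^0\cdot X$, so that $|(\theta-\theta^0)\cdot X|\le\eta Y$. The remainder is at most
\[
\E\Big[e^{-Y}\sum_{k>n}\frac{(\eta Y)^k}{k!}\Big]\le\eta^{n+1}\,\E\,(1-e^{-Y}),
\]
which is the stated bound.

Part (b) fixes the sign of a theoretical error. That the first-order spectrum exceeds the full one has been seen numerically for particular media \cite{aad}. We find that the first-order and harmonic approximations both give at least the true suppression in every medium. A normalization of \qhat{} fitted to a measured \Raa{} with either approximation is thus a lower bound on the all-order value, with \qhat{} defined as the full second moment.

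Part (c) provides an emulator with a guaranteed error, in contrast to the statistical error estimate of a Gaussian process. Suppose that $\Raa=0.5$ for a reference medium. A quadratic expansion is then accurate to $0.004$ for every collision rate within $20\%$ of the reference, however many parameters describe it.

\section{Combining inclusive jet and hadron \Raa}

We describe jets in the two-stage picture of Ref.~\cite{sudakov}. An early vacuum-like shower produces resolved charges, which then radiate independently. The factor $C$ is now the sum of their Casimirs and may fluctuate. An induced gluon of energy $\omega$ leaves a random energy $\ell\in[0,\omega]$ outside the cone. Equation~\eqref{raa} then holds with
\begin{equation}
\Phi=\int\dd\omega\,\frac{\dd I}{\dd\omega}\,w(\omega),\qquad
w(\omega)=\E(1-e^{-\nu\ell})\le\min(1,\nu\omega).
\end{equation}
Hadrons correspond to a single charge and $\ell=\omega$. We call the distributions of $C$ and $\ell$ the jet response, and we hold it fixed while the medium is varied.

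If $w$ is a positive mixture of functions $1-e^{-\nu'\omega}$, then $\Phi$ is a positive mixture of hadron exponents, and Result~2 holds for jets as well. An example is $\ell=\min(\omega,\zeta)$, with $\zeta$ exponentially distributed with mean $1/\mu$. Soft gluons are then lost entirely, while hard gluons lose a limited amount, and
\begin{equation}\label{cap}
w(\omega)=\int_0^\omega\nu\,e^{-(\nu+\mu)z}\,\dd z=\frac{\nu}{\nu+\mu}\big(1-e^{-(\nu+\mu)\omega}\big).
\end{equation}

We first suppose that the medium evolution is known and that $w$ has this mixture form. Let the hadron and jet data be given as intervals $R_i^-\le R_i\le R_i^+$, for $i=1,\dots,N$. If each has confidence level $1-\epsilon/N$, all hold together with probability at least $1-\epsilon$. This is conservative, but it does not require the assumed correlation length of Refs.~\cite{source,js25}.

\begin{result}
The parameters that satisfy all the upper limits form a convex set. Minimizing any linear functional of \qhat{} over them is therefore a convex problem.

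Further, let $v=k(T)\,v_{\rm ref}$, where $k>0$ is any function with $|\dd\ln k/\dd\ln T|\le p$. For a temperature $T_*$, put $g(T)=e^{p|\ln(T/T_*)|}$. Every such function that fits the data satisfies $k_-\le k(T_*)\le k_+$, where
\begin{equation}
\begin{split}
k_-&=\inf\{z>0:\ R_i[zg]\le R_i^+\ \text{for all }i\},\\
k_+&=\sup\{z>0:\ R_i[z/g]\ge R_i^-\ \text{for all }i\}.
\end{split}
\end{equation}
Each limit is the best possible for the one-sided constraints that define it.
\end{result}

The first statement follows from log-convexity. For the second, note that $k(T_*)/g\le k\le k(T_*)\,g$. Monotonicity then gives
\[
R_i[k(T_*)g]\le R_i[k]\le R_i[k(T_*)/g].
\]
The limits are optimal because $zg$ and $z/g$ are themselves admissible functions. Two one-parameter scans thus bound $\qhat(T_*)$ over an infinite-dimensional class. If $k_->k_+$ at any temperature, no member of the class describes the data.

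We next let the medium evolution be unknown too, and allow any $w$. We now require the kernel to be a mixture of Gaussians,
\[
v=\tfrac14\qhat_0x^2+\int\Pi_t(\dd m)\,(1-e^{-mx^2/4}),\qquad\Pi_t\ge0.
\]
This includes the Gyulassy--Wang form $(q^2+m_D^2)^{-2}$ and the hard thermal loop form $q^{-2}(q^2+m_D^2)^{-1}$, each multiplied by a cutoff $e^{-q^2/q_{\max}^2}$. Both are Laplace transforms of positive functions in the variable $q^2$.

As observed in Ref.~\cite{calvo}, such a medium is a Poisson gas of Gaussian centers $(t_j,m_j)$, with intensity $\dd t\,\Pi_t(\dd m)$. Given the centers, $P(t)$ is Gaussian. The problem is then harmonic, with $\qhat\,\dd t$ replaced by $M=\qhat_0\,\dd t+\sum_jm_j\delta_{t_j}$.

We recall its solution \cite{arnold} for $s>0$. Let $u$ and $c$ solve $f''=fM/2s$, with $u(t_1)=0$, $u'(t_1)=1$, and $c=1$ for $t>L$. Then $W=\tau^2/u(t_2)^2$. The Wronskian identity $(c/u)'=-c(t_1)/u^2$ turns the $t_2$ integral in $F$ into $-c'(t_1)/c(t_1)$. Hence $F=\E_M\ln c(0)$. Iterating the equation for $c$ gives
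\[
c(0)=\sum_{n\ge0}\frac1{(2s)^n}\int_{t_1<\dots<t_n}t_1(t_2-t_1)\cdots(t_n-t_{n-1})\prod_jM(\dd t_j).
\]
The integrand equals $\det[\min(t_i,t_j)]$. This is therefore the Fredholm series of the positive kernel $\frac12\min(t,t')$ on $L^2(M)$, whose trace is $\frac12\int t\,M(\dd t)$. In terms of its eigenvalues, $c(0)=\prod_k(1+\lambda_k/s)$. Let $\rho=\E_M\sum_k\delta_{\lambda_k}$ be their mean density. Continuing to $s=-i\omega$, we find
\begin{equation}\label{rho}
\omega\frac{\dd I}{\dd\omega}=\frac{\as C}{\pi}\int\rho(\dd\lambda)\ln\Big(1+\frac{\lambda^2}{\omega^2}\Big),\qquad
\int\lambda\,\rho(\dd\lambda)=\bar\omega .
\end{equation}
We regard Eq.~\eqref{rho} as a rewriting of Refs.~\cite{arnold,calvo}. What we add is its converse, and the consequences for inference.

Consider $N$ measurements in one collision system and centrality class. We assume that the collision rate is independent of parton energy, and that the distribution of $(C,w)$ in each measurement is independent of the path. Then $R_i$ is the path average of
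\begin{equation}
r_i(\rho)=\Big\langle e^{-\int\Psi\,\dd\rho}\Big\rangle_i,\qquad
\Psi(\lambda)=\frac{\as C}{\pi}\int\frac{\dd\omega}{\omega}\,w(\omega)\ln\Big(1+\frac{\lambda^2}{\omega^2}\Big),
\end{equation}
where $\langle\cdot\rangle_i$ averages over $(C,w)$. The function $\Psi$ is continuous. The bound on $w$ gives $0\le\Psi\le\as C\nu\lambda$, and $\Psi=O(\ln^2\lambda)$ at large $\lambda$. We call a set of values \emph{attainable} if ensembles of media reproduce it to arbitrary accuracy.

\begin{result}
Let $\rho$ range over all finite sums of point masses on $(0,\infty)$ with positive weights. The vector $(R_1,\dots,R_N)$ is attainable if and only if it lies in the closed convex hull of the vectors $r(\rho)$. A compact convex data region $\mathcal D$ therefore contains no attainable point if and only if, for some $\beta\in\mathbb R^N$,
\begin{equation}\label{test}
\min_{R\in\mathcal D}\beta\cdot R>\sup_\rho\,\beta\cdot r(\rho).
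\end{equation}
The path averages $\langle\bar\omega\rangle$ attainable together with a point of $\mathcal D$ are exactly those with
\begin{equation}\label{range}
\langle\bar\omega\rangle\ \ge\ \sup_\beta\Big\{\min_{R\in\mathcal D}\beta\cdot R+\inf_\rho\Big[\int\lambda\,\dd\rho-\beta\cdot r(\rho)\Big]\Big\}.
\end{equation}
\end{result}

Let $\mathcal H$ be the closed convex hull of the points $(r(\rho),\int\lambda\,\dd\rho)$. We show that it is the set of attainable pairs $(R,\langle\bar\omega\rangle)$. For any medium, $\lambda\rho$ is a finite measure and $\Psi/\lambda$ is bounded and continuous. Approximating $\lambda\rho$ weakly by point masses of the same total weight shows that each path gives a point of $\mathcal H$. So does any average over paths.

Conversely, given $\rho=\sum_kn_k\delta_{\lambda_k}$, take $\qhat_0=0$ and
\[
\Pi_t=\frac1{Ht}\sum_kn_k\,\delta_{2\lambda_k/t}\qquad\text{for }e^{-H}L<t<L .
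\]
The number of centers with $m_jt_j/2=\lambda_k$ is Poisson with mean $n_k$, and $\bar\omega=\int\lambda\,\dd\rho$ for every $H$. Write $\Lambda_j=m_jt_j/2$. The kernel becomes the matrix
\[
\tfrac12\sqrt{m_im_j}\,\min(t_i,t_j)=\sqrt{\Lambda_i\Lambda_j}\;e^{-|\ln t_i-\ln t_j|/2}.
\]
The $\ln t_j$ are independent and uniform on an interval of length $H$. As $H\to\infty$, the off-diagonal entries tend to zero in probability, and the eigenvalues tend to the $\Lambda_j$. The sum of $\Psi$ over the eigenvalues is bounded by $\as C\nu\sum_j\Lambda_j$, which has finite mean and a distribution independent of $H$. Its expectation therefore tends to $\int\Psi\,\dd\rho$, and $r(\rho)$ is attainable. Mixing paths gives all convex combinations.

Dropping the last coordinate in this argument gives the first statement, and Eq.~\eqref{test} follows by separation of convex sets.

Next, add the point mass $(z/\lambda)\delta_\lambda$ to $\rho$ and let $\lambda\to\infty$. This raises $\bar\omega$ by any chosen $z>0$ and leaves $r$ unchanged, because $\Psi/\lambda\to0$. So $\mathcal H$ is closed under increases of its last coordinate.

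A value $y$ is excluded exactly when a hyperplane strictly separates $\mathcal H$ from $\mathcal D\times\{y\}$. Orient the corresponding linear function to be larger on $\mathcal H$. Its coefficient of $\bar\omega$ is then non-negative. Since $\bar\omega\ge0$ on $\mathcal H$, we can increase this coefficient slightly and rescale it to one. Separation now says that $y$ is smaller than the expression in braces for some $\beta$. This proves Eq.~\eqref{range}.

The allowed values thus form a half-line, if there are any. In this theory, inclusive hadron and jet \Raa{} alone set no upper limit on $\langle\int t\,\qhat\,\dd t\rangle$. An upper limit requires information about the kernel and the evolution, such as that used in Result~3.

The condition can be solved for one hadron measurement with fixed $(C_h,\nu_h)$ and one jet measurement with fixed $(C_J,\nu_J)$. The vectors $r(\rho)$ are then $(z,z^\kappa)$, where $0<z\le1$ and $\kappa$ covers the range of $\Psi_J/\Psi_h$. These curves join $(0,0)$ to $(1,1)$, and are convex for $\kappa\ge1$ and concave for $\kappa\le1$. Their closed convex hull is
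\begin{equation}\label{band}
R_h^{\,\kappa_+}\le R_J\le R_h^{\,\kappa_-},
\end{equation}
where $\kappa_+=\max(1,\sup\Psi_J/\Psi_h)$ and $\kappa_-=\min(1,\inf\Psi_J/\Psi_h)$.

For the response~\eqref{cap}, define $\psi(z)=\int_0^\infty(1-e^{-zu})\ln(1+u^{-2})\,\dd u/u$. Then
\[
\frac{\Psi_J}{\Psi_h}=\frac{C_J}{C_h}\,\frac{\nu_J}{\nu_J+\mu}\,\frac{\psi((\nu_J+\mu)\lambda)}{\psi(\nu_h\lambda)} .
\]
The function $\psi$ is increasing and concave. It is linear near zero and grows as $\ln^2z$. The last ratio therefore lies between its two limits, $(\nu_J+\mu)/\nu_h$ and $1$. Hence $\kappa_+$ and $\kappa_-$ are the largest and the smallest of
\begin{equation}
1,\qquad\frac{C_J\,\nu_J}{C_h\,\nu_h},\qquad\frac{C_J\,\nu_J}{C_h(\nu_J+\mu)} .
\end{equation}
Neither \qhat, nor $\as$, nor the geometry appears. If $C_J$ and $\mu$ fluctuate or depend on the medium, Eq.~\eqref{band} remains necessary with $\kappa_\pm$ taken over their ranges. This follows from $\kappa_-\Phi_h\le\Phi_J\le\kappa_+\Phi_h$ and Jensen's inequality.

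Equation~\eqref{band} bears on the tension in Ref.~\cite{source}, where the model describes the jets at high momentum but suppresses the hadrons too strongly. It is known that jets with several resolved charges can be more suppressed than hadrons \cite{hybrid,sudakov}, and Eq.~\eqref{band} gives the exact limit of this effect. At equal slopes and $C_J\ge C_h$, the largest attainable hadron value is $R_h=R_J^{C_h/C_J}$. For illustration, $R_J=0.6$ together with $R_h=0.8$ is attainable precisely when $C_J/C_h\ge\ln0.6/\ln0.8\approx2.3$. Below that ratio, no temperature dependence, kernel in this class, or medium evolution can supply it.

\section{Outlook}

We have shown that the all-order hadron and jet \Raa{} are Laplace transforms in the collision rate. This fixes the direction of the bias in two standard approximations, bounds the emulation error, and gives limits on $\qhat(T)$ without an ansatz. For Gaussian-mixture kernels, we have characterized exactly the hadron and jet data that some medium can describe.

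These results assume soft, massless, independently emitted gluons, a fixed coupling, no kinematic cut on the gluon transverse momentum, and a given jet response. Collisional losses that add a non-negative term linear in $\theta$ to $\Phi$ only shift $X$, so Eq.~\eqref{laplace} survives their inclusion. Result~4 is purely radiative and takes the rate to be independent of energy. The media constructed in its proof are not hydrodynamic. Data outside the attainable set therefore exclude every evolution, while data inside it need not admit a realistic one.

We have not produced a new posterior for \qhat, and we have not determined whether the measured tension satisfies Eq.~\eqref{test}. That is the natural next step. It requires the vacuum spectra and a jet response, but no simulation of the plasma.

\end{document}
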